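\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\ #3&#4\end{smallmatrix}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{proofof}[1]{\begin{proof}[Proof of {#1}]}{\end{proof}}
\numberwithin{equation}{section}

\title[Modular Forms with Poles Modulo Odd Primes]{Non-zero Coefficients of Weakly Holomorphic Modular Forms\\ of Integral Weight Modulo Odd Primes}
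\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the Fourier coefficients of weakly holomorphic modular forms of integral weight that are non-zero modulo an odd prime $\ell$.
Using Eisenstein series of $\ell$-power level, we show that a form with a pole that has few such coefficients in one range must have many in another.
This gives, for infinitely many $X$, the lower bound $X^\beta$ for every $\beta<(1+\sqrt5)/4=0.809\ldots$.
The result applies to the $j$-invariant modulo 3 and 5, for which the problem of finding a lower bound was raised by Bella\"iche, Green and Soundararajan.
We also treat forms of higher level and give several examples.
\end{abstract}

\maketitle

\section{Introduction}
Thanks to Galois representations, we know quite precisely how often a coefficient of a holomorphic modular form of integral weight is divisible by a given odd prime $\ell$:
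if $f=\sum_n a(n)q^n$ ($q=e^{2\pi i\tau}$) is such a form on $\Gamma_1(N)$, with integer coefficients and non-constant modulo $\ell$, then
\[ |\{1\leq n\leq X \mid a(n)\not\equiv 0 \bmod \ell\}|\sim C\,\frac{X(\log\log X)^h}{(\log X)^{\delta}}\]
for certain $C,\delta>0$ and $h\geq0$ (see \cite{serre2} for an upper bound and \cite{BS} for the asymptotic formula).
For the discriminant function $\Delta$ and $\ell=3$, for instance, the congruence $\Delta\equiv\sum_n n\sigma_1(n)q^n$ shows that the answer is determined by the prime factorization of $n$.

Much less is known once we allow poles at the cusps, since the Hecke translates of $f$ then span a space of infinite dimension.
The basic example is $j=\sum_n c(n)q^n=q^{-1}+744+196884q+\cdots$.
As Serre observed in \cite{serre2}, the terms with $\bigl(\frac{-n}{\ell}\bigr)\neq1$ can be separated from the pole, so that the holomorphic theory applies to them.
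This gives no information on the classes with $\bigl(\frac{-n}{\ell}\bigr)=1$, and for $\ell=3$ and $\ell=5$ these contain all $n\geq1$ with $\ell\nmid c(n)$.

In \cite{BGS} Bella\"iche, Green and Soundararajan remove the pole by multiplying with an $\ell^r$-th power of the eta function.
In this way they find $\gg\sqrt X/\log\log X$ non-zero coefficients for weakly holomorphic forms of half-integral weight.
For $\ell=2$ this covers integral weight as well, and improves results of Alfes \cite{alfes} and Zanello \cite{zanello} on the parity of $c(n)$.
For odd $\ell$ they leave the case of integral weight open, and single out the problem of bounding the number of $n$ with $\ell\nmid c(n)$ from below for small $\ell$ (Example 3 in \cite{BGS}).

The exponent $1/2$ has recently been passed for the parity of the partition function.
In \cite{wang} Wang multiplies the Hecke translates of the generating function by a theta series, which gives short congruences between partition numbers and leads to the exponent $3/4$.
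The preprint \cite{multi} reaches the exponent $4/5$ for the parity of multipartition numbers, by splitting Hecke translates into residue classes modulo a power of 2.
Both bounds hold for all large $X$, up to logarithmic factors, and both concern the prime 2.

Here we deal with integral weight and odd primes, and obtain every exponent below $(1+\sqrt5)/4>4/5$ for infinitely many $X$.
We pair the Hecke translates of $f$ with a family of products $g_\lambda(\tau)\,u(K\tau)$, where $K$ is a power of $\ell$, $g_\lambda$ is an Eisenstein series of $\ell$-power level, and $u$ is a form of negative weight built from $f$.
If $f$ has few non-zero coefficients, then so does $u$, and we show that in this case many coefficients of the products consist of a single term.
Such a coefficient can't vanish, and the pairing turns it into a non-zero coefficient of $f$.

\section{Definitions and statement of the main results}

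Throughout we fix $N\in\N$, set $G:=\SL_2(\Z/N\Z)$, and let $\ell$ be an odd prime that doesn't divide $|G|$.
In particular $\ell\nmid N$, and for $N=1$ every odd prime is allowed.
We also fix a number field containing the $N$-th roots of unity and a prime ideal $\lf$ above $\ell$.
By $\OO$ we denote the ring of $\lf$-integral elements of this field, and by $\F$ the residue field.

\begin{definition}\label{defcount}
For $k\in\Z$ let $M_k^!$ be the $\OO$-module of weakly holomorphic modular forms of weight $k$ on $\Gamma(N)$ with Fourier coefficients in $\OO$.
For $f\in M_k^!$ and $\gamma\in G$ we write
\[ f|\gamma=\sum_{n\gg-\infty}a_\gamma(n)\,q^{n/N}.\]
We say that $f$ \emph{has a pole modulo $\lf$} if $a_\gamma(n)\not\equiv0\bmod\lf$ for some $\gamma\in G$ and some $n<0$, and we set
\[ A_f(X):=\bigl|\{1\leq n\leq X\mid a_\gamma(n)\not\equiv0\bmod\lf\ \text{for some }\gamma\in G\}\bigr|.\]
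\end{definition}

\begin{remark}\label{remq}
(a) By the $q$-expansion principle (section 1.6 in \cite{katz}) the group $G$ preserves $M_k^!$.
So all $a_\gamma(n)$ lie in $\OO$, and $f\equiv0\bmod\lf$ holds if and only if $f|\gamma\equiv0\bmod\lf$.\\
(b) If $N=1$, or more generally if $f$ transforms with a character of $\SL_2(\Z)$, then $A_f$ simply counts the coefficients of $f$ that are non-zero modulo $\lf$.
In general it takes all cusps into account.
\end{remark}

Our first result converts an upper bound for $A_f$ into a lower bound:

\begin{theorem}\label{theo1}
Suppose that $f\in M_k^!$ has a pole modulo $\lf$, and let
\[ 0<\alpha\leq1\qquad\text{and}\qquad \beta<\frac{1+3\alpha}{1+4\alpha}.\]
Then for every sufficiently large $Y$ with $A_f(Y)\leq Y^\alpha$ there is an $X$ with
\[ Y^{9/10}\leq X\leq Y^{1+4\alpha}\qquad\text{and}\qquad A_f(X)\geq X^\beta.\]
\end{theorem}

The map $\alpha\mapsto(1+3\alpha)/(1+4\alpha)$ has the fixed point $(1+\sqrt5)/4$, which leads to an unconditional bound:

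\begin{theorem}\label{theo2}
Suppose that $f\in M_k^!$ has a pole modulo $\lf$, and let $\beta<(1+\sqrt5)/4$.
Then for all sufficiently large $Y$ the interval $[Y,Y^5]$ contains an $X$ with $A_f(X)\geq X^\beta$.
Moreover, if $\alpha_f$ and $\beta_f$ denote the lower and the upper limit of $\log A_f(X)/\log X$ as $X\to\infty$, then
\[ \beta_f\geq\max\Bigl\{\frac{1+\sqrt5}{4},\ \frac{1+3\alpha_f}{1+4\alpha_f}\Bigr\}.\]
\end{theorem}

The non-zero coefficients can be found in the residue classes to which the holomorphic theory doesn't apply:

\begin{corollary}\label{cor1}
Let $f\in M_k^!$, and suppose that $a_\gamma(-\nu)\not\equiv0\bmod\lf$ for some $\gamma\in G$ and some $\nu\in\N$ prime to $\ell$.
Then Theorem \ref{theo2} remains true if in $A_f(X)$ we only count the $n$ with $\bigl(\frac{-\nu n}{\ell}\bigr)=1$.
\end{corollary}

\begin{remark}
One expects $A_f(X)\gg X$, in analogy with the conjecture of Parkin and Shanks \cite{PS} on the parity of the partition function.
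We don't prove this.
Nor do we obtain the exponent $\beta$ for every $X$: for all large $X$, Theorem \ref{theo2} and the monotonicity of $A_f$ give $A_f(X)\geq X^{4/25}$.
\end{remark}

\section{Proof of Theorems \ref{theo1} and \ref{theo2}, and Corollary \ref{cor1}}

We first construct the form $u$ (Lemma \ref{lemaux}) and the Eisenstein series $g_\lambda$ (Lemma \ref{lemeis}), and use them to derive a family of congruences for the coefficients of $f$ (Lemma \ref{lemrel}).
Theorem \ref{theo1} then comes from comparing a lower bound (Lemma \ref{lemlower}) and an upper bound (Lemma \ref{lemupper}) for the number of these congruences in which both sides are non-zero.
Congruences between elements of $\OO$, or between $q$-series, are modulo $\lf$ unless we specify a modulus.

We set $s:=2(\ell-1)$, and let $E$ be $E_{\ell-1}^2$ if $\ell\geq5$ and $E_4$ if $\ell=3$, where $E_w$ is the normalized Eisenstein series of weight $w$.
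So $E$ has weight $s$ and level 1, and $E\equiv1$.

Let $m\in\N$ be prime to $N$ and let $\delta\in\GL_2(\Z/N\Z)$ have determinant $m$.
The corresponding Hecke operator is $f|T(m,\delta):=m^{k/2-1}\sum_\mu f|_k\,\mu$, where $\mu$ runs through the integer matrices of determinant $m$ that reduce to $\delta$, modulo left multiplication by $\Gamma(N)$.
We have $(f|T(m,\delta))|\gamma=f|T(m,\delta\gamma)$.
As representatives we can take the matrices $\gamma_d\sm{d}{bN}{0}{m/d}$ with $d\mid m$ and $b \bmod m/d$, where $\gamma_d\in\SL_2(\Z)$ reduces to $\delta\diag(d,m/d)^{-1}$.
Hence the coefficient of $q^{n/N}$ in $f|T(m,\delta)$ is
\begin{equation}\label{hecke}
a_{m,\delta}(n):=\sum_{d\mid(m,n)}d^{k-1}\,a_{\delta\diag(d,m/d)^{-1}}\Bigl(\frac{mn}{d^2}\Bigr).
\end{equation}

In the following lemmas we fix $f\in M_k^!$ and assume that the finite set
\[ \VV:=\{\nu\in\N\mid \ell\nmid\nu\text{ and } a_\gamma(-\nu)\not\equiv0\text{ for some }\gamma\in G\}\]
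is not empty.
We also fix an even number $\kappa\geq4$ with $2k+\kappa\equiv2\bmod s$.
Implied constants may depend on these data, on $\OO$, on the form $u$ constructed next, and on $\varepsilon$ where it occurs.

\begin{lemma}\label{lemaux}
There are a negative integer $k'\leq2-k-\kappa$ with $k'\equiv k\bmod s$, a form $u\in M_{k'}^!$ and a constant $C$ such that $A_u(X)\leq C A_f(CX)$ for all $X$, and
\[ \sum_{\gamma\in G}a_\gamma(-\nu)\,u|\gamma\not\equiv0\qquad\text{for some }\nu\in\VV.\]
\end{lemma}

The last property rests on a fact about the group $G$, which is trivial for $N=1$:

\begin{lemma}\label{lemgroup}
For every non-zero function $\varphi:G\longrightarrow\F$ there are $\delta_0,\delta_1\in\GL_2(\Z/N\Z)$ of determinant $-1$ with $\sum_{\gamma\in G}\varphi(\gamma)\,\varphi(\delta_0\gamma\delta_1)\neq0$.
\end{lemma}

\begin{proof}
We claim that every $\gamma\in G$ is conjugate to $\gamma^{-1}$ by a matrix of determinant $-1$.
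To see this we may assume that $N$ is a power of a prime $p$.
Then $\gamma$ is a linear combination of the identity and a matrix $\xi$ that is not scalar modulo $p$.
After a change of basis we have $\xi=\sm0{-n}1t$, and conjugation by $\sm1t0{-1}$ sends $\xi$ to its adjugate.
By linearity it also sends $\gamma$ to its adjugate $\gamma^{-1}$, which proves the claim.
With $\iota:=\diag(-1,1)$ it follows that $\iota\gamma\iota$ and $\gamma^{-1}$ are conjugate in $G$.

Let $I$ be the $\overline\F$-span of the functions $\gamma\mapsto\varphi(\gamma_1\gamma\gamma_2)$ with $\gamma_1,\gamma_2\in G$.
If the lemma were false, we would have $\sum_\gamma\psi(\gamma)\,\psi'(\iota\gamma\iota)=0$ for all $\psi,\psi'\in I$.
But $\overline\F[G]$ is semisimple, since $\ell\nmid|G|$, so $I$ contains an irreducible character $\chi$.
For this character
\[ \sum_{\gamma\in G}\chi(\gamma)\,\chi(\iota\gamma\iota)=\sum_{\gamma\in G}\chi(\gamma)\,\chi(\gamma^{-1})=|G|\neq0.\qedhere\]
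\end{proof}

\begin{proofof}{Lemma \ref{lemaux}}
Let $\widetilde M_k^!\subset\F((q^{1/N}))$ be the reduction of $M_k^!$.
It is a finitely generated $\F[j]$-module, because the modular curve of level $N$ is finite over the $j$-line.
We take $k':=k-12st$ with $t\in\N$ large enough.
From $M_{k'}^!=\Delta^{-st}M_k^!$ and $E\equiv1$ we get
\[ \widetilde M_{k'}^!=(E^{12}/\Delta^s)^t\,\widetilde M_k^!.\]
Since $E^{12}/\Delta^s$ is a monic polynomial in $j$, this is a subspace of finite codimension in $\widetilde M_k^!$.

Fix $\nu\in\VV$, let $\varphi(\gamma)$ be the reduction of $a_\gamma(-\nu)$, and take $\delta_0,\delta_1$ from Lemma \ref{lemgroup}.
We consider the infinitely many primes $p\equiv-1\bmod N$ that exceed $\ell$ and every $n\in\N$ for which some $a_\gamma(-n)$ is non-zero.
If $p$ and $p'$ are such primes and $\det\delta=-1$, then \eqref{hecke} gives
\begin{equation}\label{polar}
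a_{p',\delta}(-p\nu)\equiv\begin{cases}p^{k-1}\varphi(\delta\iota)&\text{if }p'=p,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Because the codimension is finite, there are $t_p\in\OO$, almost all zero but not all in $\lf$, and a form $u\in M_{k'}^!$ such that
\[ E^{12t}u\equiv\sum_p t_p\,f|T(p,\delta_0).\]
By Remark \ref{remq} we then have $u|\gamma\equiv\sum_pt_p\,f|T(p,\delta_0\gamma)$ for all $\gamma\in G$.
So if $n$ is counted by $A_u$, then $pn$ or $n/p$ is counted by $A_f$ for one of finitely many $p$, and the bound for $A_u$ follows.

Finally, let $v:=\sum_\gamma a_\gamma(-\nu)\,u|\gamma$ and choose $p$ with $t_p\not\equiv0$.
By \eqref{polar} the coefficient of $q^{-p\nu/N}$ in $v|\delta_1\iota$ reduces to $t_p\,p^{k-1}\sum_\gamma\varphi(\gamma)\,\varphi(\delta_0\gamma\delta_1)\neq0$.
Using Remark \ref{remq} once more we get $v\not\equiv0$.
\end{proofof}

We fix such a $u$ and write
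\[ u|\gamma=\sum_{i\geq-P}b_\gamma(i)\,q^{i/N},\qquad e_\nu(i):=\sum_{\gamma\in G}a_\gamma(-\nu)\,b_\gamma(i),\]
with a suitable $P\in\N$.

\begin{definition}
Let $\PP:=\{(\nu,i)\in\VV\times\Z\mid e_\nu(i)\not\equiv0\}$, and let $S(Z)$ be the number of $(\nu,i)\in\PP$ with $i\leq\nu Z$.
We call $(\nu,i)\in\PP$ \emph{maximal} if $(\rho^2\nu,\rho^2i)\notin\PP$ for all integers $\rho\geq2$.
\end{definition}

\begin{remark}\label{remS}
(a) By Lemma \ref{lemaux} there is a constant $C'$ with $1\leq S(Z)\ll1+A_f(C'Z)$ for all large $Z$.\\
(b) Among the pairs in $\PP$ with a given ratio $i/\nu$, the one with the largest $\nu$ is maximal.
So at least $S(Z)/|\VV|$ of the pairs counted by $S(Z)$ are maximal.\\
(c) Substituting $\gamma\sm1101$ for $\gamma$ gives $e_\nu(i)=\zeta_N^{\,i-\nu}e_\nu(i)$, with $\zeta_N$ a primitive $N$-th root of unity.
Hence $i\equiv\nu\bmod N$ for all $(\nu,i)\in\PP$.
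\end{remark}

Next we turn to the Eisenstein series.
Let $\OO'$ be the integral closure of $\OO$ in $\overline\Q$.
For $t\in\N$ and $\gamma=\sm abcd\in\SL_2(\Z)$ we can write $\diag(t,1)\,\gamma=\gamma_1\sm{t_1}{t_2}0{t_3}$ with $\gamma_1\in\SL_2(\Z)$, $t_1=(t,c)$, $t_2\in\Z$ and $t_1t_3=t$.
For any function $\phi$ on the upper half plane and any weight $w$ we then have
\begin{equation}\label{rescale}
\phi(t\tau)\big|_w\gamma=t_3^{-w}\,(\phi|_w\gamma_1)\Bigl(\frac{t_1\tau+t_2}{t_3}\Bigr).
\end{equation}
If $t\mid c$, we can take $t_2=0$ and $\gamma_1=\sm a{tb}{c/t}d$.

\begin{lemma}\label{lemeis}
Let $L>1$ be a power of $\ell$.
For $\lambda\in(\Z/L\Z)^*$ let
\[ D_\lambda:=\{(x,y)\in\N^2\mid \ell\nmid xy,\ x\equiv\lambda y\bmod L\},\qquad g_\lambda(\tau):=\sum_{(x,y)\in D_\lambda}x^{\kappa-1}q^{xy}.\]
Then $g_\lambda$ is a modular form of weight $\kappa$ on $\Gamma_0(L^2)$.
There is a $B\in\N$, independent of $L$ and $\lambda$, such that $L^Bg_\lambda|\gamma$ has coefficients in $\OO'$ for all $\gamma\in\SL_2(\Z)$.
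\end{lemma}

\begin{proof}
For $v=(v_1,v_2)\in(\Z/L\Z)^2$ we consider
\[ \mathcal G_v(\tau):=\frac{(\kappa-1)!\,L^\kappa}{(2\pi i)^\kappa}\sum_{\substack{(c,d)\equiv v\bmod L\\ (c,d)\neq(0,0)}}(c\tau+d)^{-\kappa},\]
which satisfies $\mathcal G_v|\gamma=\mathcal G_{v\gamma}$.
With $\zeta:=e^{2\pi i/L}$, Lipschitz' formula gives
\[ \mathcal G_v(\tau)=C_v+\sum_{\pm}\ \sum_{\substack{x,y\geq1\\ y\equiv\pm v_1\bmod L}}x^{\kappa-1}\zeta^{\pm xv_2}q^{xy/L}.\]
Here $C_v=0$ if $v_1\neq0$, and otherwise $C_v=-\frac{L^{\kappa-1}}{\kappa}\sum_{r=0}^{L-1}\zeta^{-rv_2}B_\kappa(r/L)$, where $B_\kappa$ is the Bernoulli polynomial.
So the denominators of the coefficients of $L\,\mathcal G_v$ are bounded in terms of $\kappa$.
Carrying out the sum over $v_2$ we see that
\[ g_\lambda(\tau)=\frac1{2L}\sum_{v_1\in(\Z/L\Z)^*}\ \sum_{v_2\in\Z/L\Z}\zeta^{-\lambda v_1v_2}\,\mathcal G_v(L\tau).\]
Now we apply \eqref{rescale} with $t=L$.
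Since $t_3\mid L$, this gives the bound for the denominators.
If $\gamma=\sm abcd\in\Gamma_0(L^2)$, then $\gamma_1\equiv\diag(a,d)\bmod L$ with $ad\equiv1\bmod L$.
So $v\mapsto v\gamma_1$ preserves the range of summation and the product $v_1v_2$, and therefore $g_\lambda|\gamma=g_\lambda$.
\end{proof}

We fix a power $\ell_0>1$ of $|\F|$ with $\ell_0\equiv1\bmod Ns$, and from now on let $L>1$ be a power of $\ell_0$.
Let $J$ be the smallest power of $\ell_0$ with $\ell^J>L^B$, and set
\[ K:=JL^2\qquad\text{and}\qquad W:=\ell N\prod_{\nu\in\VV}\nu.\]
Note that $K\equiv1\bmod N$ and $L^2\leq K\ll L^2\log L$.

In the next lemma we combine three known devices: the vanishing of constant terms in weight 2, which underlies the duality in \cite{DJ}; Serre's way of lowering the level by a trace (section 3 in \cite{serre1}); and the fact that an $\ell$-th power is a rescaling modulo $\ell$, as used in \cite{BGS} and \cite{wang}.

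\begin{lemma}\label{lemrel}
For $m\in\N$ with $m\equiv1\bmod W$ and for $\lambda\in(\Z/L\Z)^*$ let
\[ \Sigma(m,\lambda):=\sum_{(\nu,i)\in\PP}\ \sum_{\substack{(x,y)\in D_\lambda\\ Nxy+Ki=\nu m}}x^{\kappa-1}e_\nu(i).\]
Then
\begin{equation}\label{relation}
\Sigma(m,\lambda)\equiv-\sum_{\gamma\in G}\ \sum_{1\leq n<PK}a_{m,\gamma}(n)\sum_{\substack{(x,y)\in D_\lambda,\ -P\leq i<0\\ Nxy+Ki=-n}}x^{\kappa-1}b_\gamma(i).
\end{equation}
\end{lemma}

\begin{proof}
Let $F:=f|T(m,1)$ and $U(\tau):=u(L^2\tau)$.
The weight $k+\kappa+Jk'$ of $Fg_\lambda U^J$ is at most 2 and is congruent to 2 modulo $s$.
So for some $r\geq0$ the function $H:=Fg_\lambda U^JE^r$ is a weakly holomorphic form of weight 2 on $\Gamma:=\Gamma(N)\cap\Gamma_0(L^2)$.
Its trace $\sum_{\gamma\in\Gamma\backslash\SL_2(\Z)}H|\gamma$ has weight 2 and level 1.
By the residue theorem the constant term of the trace is zero.

If $\gamma\notin\Gamma_0(L^2)$, then in \eqref{rescale} with $t=L^2$ we have $\ell\mid t_3$.
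As $k'$ is negative, the coefficients of $U|\gamma$ lie in $\ell\OO'$.
By Lemma \ref{lemeis} and the choice of $J$ the same then holds for $H|\gamma$.

The cosets contained in $\Gamma_0(L^2)$ correspond bijectively to the elements of $G$.
For $\gamma\in\Gamma_0(L^2)$ we have $g_\lambda|\gamma=g_\lambda$, and $(U|\gamma)(\tau)=(u|\gamma)(L^2\tau)$ because $L\equiv1\bmod N$.
Since $J$ is a power of $|\F|$, we get $(U|\gamma)^J\equiv\sum_ib_\gamma(i)\,q^{Ki/N}$.
Taking constant terms, we arrive at
\[ \sum_{\gamma\in G}\ \sum_{n\in\Z}a_{m,\gamma}(n)\sum_{\substack{(x,y)\in D_\lambda,\ i\geq-P\\ Nxy+Ki=-n}}x^{\kappa-1}b_\gamma(i)\equiv0.\]
The inner sum is empty if $\ell\mid n$, so in particular for $n=0$.
The terms with $n>0$ are those on the right of \eqref{relation}.
Now let $n<0$ with $\ell\nmid n$.
A term in \eqref{hecke} vanishes modulo $\lf$ unless $-(m/d)(n/d)\in\VV$, which forces $d=m$, because $m$ is prime to $W$.
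Using $m\equiv1\bmod\ell N$ we find that $a_{m,\gamma}(n)\equiv a_\gamma(-\nu)$ if $n=-\nu m$ with $\nu\in\VV$, and $a_{m,\gamma}(n)\equiv0$ otherwise.
So the terms with $n<0$ add up to $\Sigma(m,\lambda)$ modulo $\lf$.
\end{proof}

\begin{definition}
For $Z\geq P$ we set $M:=KZ$, and let $\Omega(L,Z)$ be the number of pairs $(m,\lambda)$ as in Lemma \ref{lemrel} with $m\leq5NM$ and $\Sigma(m,\lambda)\not\equiv0$.
\end{definition}

\begin{lemma}\label{lemlower}
Let $\varepsilon>0$.
If $M$ is sufficiently large and $L\geq M^\varepsilon S(5NZ)$, then $\Omega(L,Z)\gg M\,S(Z)$.
\end{lemma}

To show that $\Sigma(m,\lambda)$ often has just one term, we use the following estimate:

\begin{lemma}\label{lemcount}
Fix $C\geq1$, and let $\nu,\nu'\in\VV$, $h\in\Z$ and $R\geq L$.
Consider the quadruples $(x,y,x',y')$ of positive integers prime to $\ell$ with
\[ R<x,y\leq2R,\qquad x'\leq CR,\qquad N(\nu'xy-\nu x'y')=Kh,\qquad \nu'x^2\equiv\nu x'^2\bmod L.\]
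If $h\neq0$, their number is $\ll\sigma_0(|h|)\,R^2L^{-1}\log R$, where $\sigma_0$ counts divisors.
If $h=0$, the number of those with $\nu'x^2\neq\nu x'^2$ is $\ll R^2L^{-1/2}(\log R)^2$.
\end{lemma}

\begin{proof}
We write $x=dx_1$ and $x'=dx_1'$ with $d=(x,x')$.
Then $d\mid Kh$, and hence $d\mid h$.
Fix $d$ and $x_1'$.
The congruence $\nu'x_1^2\equiv\nu x_1'^2\bmod L$ leaves at most two classes for $x_1$ modulo $L$, so there are $\ll R/(dL)+1$ choices for $x_1$.
For each of them we have $N\nu'x_1y\equiv Kh/d\bmod x_1'$ with $(x_1,x_1')=1$, which leaves at most $N\nu'$ classes for $y$ modulo $x_1'$.
Since $x_1'\leq CR$, this gives $\ll R/x_1'$ choices for $y$, and $y'$ is then determined.
Summing over $x_1'$, we see that the number of quadruples with a given $d$ is
\begin{equation}\label{givend}
\ll\Bigl(\frac R{dL}+1\Bigr)R\log R.
\end{equation}
For $h\neq0$ we sum \eqref{givend} over $d\mid h$ and use $R\geq L$.
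For $h=0$ the number $\nu'x_1^2-\nu x_1'^2$ is a non-zero multiple of $L$, and $x_1'\leq Cx_1$.
Hence $x_1\gg L^{1/2}$, and it suffices to sum \eqref{givend} over $d\ll RL^{-1/2}$.
\end{proof}

\begin{proofof}{Lemma \ref{lemlower}}
We may assume that $S(Z)\geq1$, so that $L\geq M^\varepsilon$.
Let $R:=M^{1/2}$, and note that $R\geq L$.
We call $(\nu,i,x,y)$ \emph{admissible} if $(\nu,i)\in\PP$ is maximal, $i\leq\nu Z$, and $x,y$ are integers with
\[ R<x,y\leq2R,\qquad x\equiv1\bmod\nu W,\qquad Nxy+Ki\equiv\nu\bmod\nu W.\]
By part (c) of Remark \ref{remS} we have $N\mid\nu-Ki$, so the last condition is satisfied by the $y$ in one class modulo $\nu W/N$.
Together with part (b) this shows that there are $\gg M\,S(Z)$ admissible quadruples.

For an admissible quadruple we have $\ell\nmid xy$, and we set
\[ m:=(Nxy+Ki)/\nu,\qquad \lambda:=xy^{-1}\bmod L.\]
Then $m\equiv1\bmod W$, and $0<m\leq5NM$ because $-Z\leq i\leq\nu Z$.
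The quadruple contributes a non-zero term to $\Sigma(m,\lambda)$.
We call it \emph{good} if this is the only term of the sum.
In that case $\Sigma(m,\lambda)\not\equiv0$, and different good quadruples give different pairs $(m,\lambda)$.
So it is enough to show that only $o(M\,S(Z))$ admissible quadruples fail to be good.

Suppose that $(\nu',i',x',y')$ gives a second term of $\Sigma(m,\lambda)$.
From $Nx'y'+Ki'=\nu'm$ we get $i'\leq5N\nu'Z$ and $x'y'\ll M$, so $x'\leq CR$ or $y'\leq CR$ for a constant $C$.
Eliminating $m$ gives
\[ N(\nu'xy-\nu x'y')=Kh\qquad\text{with}\qquad h:=\nu i'-\nu'i\ll M.\]
In particular $\nu'xy\equiv\nu x'y'\bmod L$.
We multiply this by $\lambda$ and by $\lambda^{-1}$, and obtain
\[ \nu'x^2\equiv\nu x'^2\bmod L\qquad\text{and}\qquad\nu'y^2\equiv\nu y'^2\bmod L.\]
If $h=0$, then neither of these congruences is an equality.
Indeed, because of $\nu'xy=\nu x'y'$ one equality would imply the other, and we would have $(x',y')=\rho\,(x,y)$ and $(\nu',i')=\rho^2(\nu,i)$ for some positive $\rho\in\Q$.
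The denominator of $\rho$ divides both $x$ and $\nu$, which are coprime.
So $\rho\in\N$, and maximality gives $\rho=1$, whereas the two quadruples are different.

We can therefore apply Lemma \ref{lemcount}, with the roles of $(x,x')$ and $(y,y')$ interchanged if necessary.
There are at most $S(Z)$ choices for $(\nu,i)$.
For each of them there are at most $S(5NZ)$ choices for $(\nu',i')$, of which at most $|\VV|$ have $h=0$.
By the divisor bound, the number of admissible quadruples that are not good is thus
\[ \ll M^{1+\varepsilon/4}\,S(Z)\Bigl(\frac{S(5NZ)}{L}+\frac1{L^{1/2}}\Bigr)\ll M^{1-\varepsilon/4}\,S(Z).\qedhere\]
\end{proofof}

\begin{lemma}\label{lemupper}
Let $X_0:=5NPK^2Z$.
For every $\varepsilon>0$ we have
\[ \Omega(L,Z)\ll M^\varepsilon\sum_{1\leq d\leq PK}A_f(X_0/d^2).\]
\end{lemma}

\begin{proof}
If $\Sigma(m,\lambda)\not\equiv0$, then some term on the right of \eqref{relation} is non-zero.
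So there is an $n$ with $1\leq n<PK$ such that $a_{m,\gamma}(n)\not\equiv0$ for some $\gamma$, and such that $Nxy=-n-Ki$ for some $(x,y)\in D_\lambda$ and some $i$ with $-P\leq i<0$.
Since $(x,y)$ determines $\lambda$, the divisor bound shows that a given $n$ occurs for $\ll M^{\varepsilon/2}$ values of $\lambda$.
It remains to count the pairs $(m,n)$.
By \eqref{hecke} there is a common divisor $d$ of $m$ and $n$ such that $mn/d^2$ is counted by $A_f(X_0/d^2)$.
Given $d$ and $mn/d^2$, there are at most $\sigma_0(mn/d^2)\ll M^{\varepsilon/2}$ possibilities for $(m,n)$.
\end{proof}

\begin{proofof}{Theorem \ref{theo1}}
We begin by producing a polar term of index prime to $\ell$.
Multiplication by $E$ doesn't change $A_f$, so we may assume that $k\geq2$.
For $\delta=\diag(1,\ell)$, formula \eqref{hecke} then gives $a_{\ell,\delta\gamma}(n)\equiv a_{\delta\gamma\delta^{-1}}(\ell n)$.
Applying $T(\ell,\delta)$ a suitable number $r\geq0$ of times, we thus obtain a form $f_1\in M_k^!$ whose set $\VV$ is not empty and which satisfies $A_{f_1}(X)\leq A_f(\ell^rX)$.
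We use the lemmas above for $f_1$.

As $(1+3\alpha)/(1+4\alpha)\geq4/5$, we may assume that $\beta>3/4$.
The hypothesis on $\beta$ says that $\alpha(4\beta-3)<1-\beta$, and we choose $0<\eta\leq1/30$ with
\begin{equation}\label{eta}
\alpha(4\beta-3)+6\eta<1-\beta.
\end{equation}
Implied constants may now also depend on $\alpha$, $\beta$ and $\eta$.
Let $Y$ be large with $A_f(Y)\leq Y^\alpha$, and suppose that $A_f(X)<X^\beta$ for all $X\in[Y^{9/10},Y^{1+4\alpha}]$.

The numbers $Z_t:=(5N)^tY^{1-2\eta}$ with $0\leq t\leq\lceil2/\eta\rceil$ are at most $Y^{1-\eta}$.
By part (a) of Remark \ref{remS} they satisfy $1\leq S(Z_t)\ll Y^\alpha$, so the ratios $S(Z_{t+1})/S(Z_t)$ can't all exceed $Y^\eta$.
Hence there is a $Z$ with
\[ Y^{1-2\eta}\leq Z\leq Y^{1-\eta},\qquad S(5NZ)\leq Y^\eta S(Z),\qquad S(5NZ)\ll Y^\alpha.\]
Let $L$ be the smallest power of $\ell_0$ with $L\geq Y^{\eta/8}S(5NZ)$.
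Then
\[ L\ll Y^{\alpha+\eta/8},\qquad S(Z)\gg L\,Y^{-9\eta/8},\qquad ZL^2\leq M\leq Y^4.\]
So Lemma \ref{lemlower} applies with $\varepsilon=\eta/32$, and together with Lemma \ref{lemupper} it gives
\[ ZL^3\ll Y^{2\eta}\sum_{1\leq d\leq PK}A_f(\ell^rX_0/d^2).\]
For the arguments on the right we have
\[ Y^{1-2\eta}\ll\ell^rX_0/d^2\ll ZL^4(\log Y)^2\ll Y^{1+4\alpha-\eta/2}(\log Y)^2,\]
so they lie in $[Y^{9/10},Y^{1+4\alpha}]$.
By our assumption and the convergence of $\sum_dd^{-2\beta}$ we get $ZL^3\ll Y^{3\eta}(ZL^4)^\beta$.
Therefore
\[ Y^{(1-2\eta)(1-\beta)}\leq Z^{1-\beta}\ll Y^{3\eta}L^{4\beta-3}\ll Y^{3\eta+(\alpha+\eta/8)(4\beta-3)}.\]
Since $1-\beta$ and $4\beta-3$ lie between 0 and 1, this contradicts \eqref{eta} for large $Y$.
\end{proofof}

\begin{proofof}{Theorem \ref{theo2}}
The number $\alpha:=(1+\sqrt5)/4$ satisfies $4\alpha^2-2\alpha-1=0$, that is, $\alpha=(1+3\alpha)/(1+4\alpha)$.
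Let $Y_1:=Y^{10/9}$.
If $A_f(Y_1)>Y_1^\alpha$, we take $X=Y_1$.
Otherwise Theorem \ref{theo1} provides an $X\in[Y,Y_1^{1+4\alpha}]$ with $A_f(X)\geq X^\beta$, and we have $\frac{10}9(1+4\alpha)<5$.
This proves the first statement, and with it $\beta_f\geq(1+\sqrt5)/4$.

The remaining inequality is trivial if $\alpha_f=1$.
If not, then for every $\alpha'\in(\alpha_f,1]$ there are arbitrarily large $Y$ with $A_f(Y)\leq Y^{\alpha'}$.
Theorem \ref{theo1} gives $\beta_f\geq(1+3\alpha')/(1+4\alpha')$, and we let $\alpha'$ tend to $\alpha_f$.
\end{proofof}

\begin{proofof}{Corollary \ref{cor1}}
It suffices to find a form $f^+$ of some integral weight such that, for every $\gamma\in G$, the series $f^+|\gamma$ is congruent to the part of $f|\gamma$ with $\bigl(\frac{-\nu n}\ell\bigr)=1$.
This part includes $n=-\nu$, so Theorem \ref{theo2} applies to $f^+$.

Let $\ell\geq5$, let $\vartheta:=q\frac{d}{dq}$, and let $\partial f:=\vartheta f-\frac k{12}E_2f\in M_{k+2}^!$.
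Since $E_{\ell-1}\equiv1$ and $E_{\ell+1}\equiv E_2$ (see \cite{swd}), the form $\Theta f:=E_{\ell-1}\partial f+\frac k{12}E_{\ell+1}f$ of weight $k+\ell+1$ satisfies $(\Theta f)|\gamma\equiv\vartheta(f|\gamma)$.
By Euler's criterion we can take
\[ f^+:=\frac12\Bigl(\Theta^{\ell-1}f+\Bigl(\frac{-\nu N}{\ell}\Bigr)E_{\ell-1}^{(\ell+1)/2}\,\Theta^{(\ell-1)/2}f\Bigr).\]
If $\ell=3$, then $N=1$, and $f$ is congruent to a Laurent polynomial in $\Delta$, because $E_4\equiv E_6\equiv1$.
From $\Delta\equiv q\prod_n(1-q^{3n})^8$ we see that the reduction of $\Delta^e$ is supported on $n\equiv e\bmod3$.
So we keep the monomials $\Delta^e$ with $e\equiv-\nu\bmod3$, and bring them to a common weight by multiplying with powers of $E_4$.
\end{proofof}

\section{Explicit examples}
We close with some classical functions, including cases in which the holomorphic theory gives no non-zero coefficients at all.
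In this section $\beta$ is any number below $(1+\sqrt5)/4$.
Each of the lower bounds holds for some $X$ in every interval $[Y,Y^5]$ with $Y$ large.

\begin{example}
For $f=j$ and $N=\nu=1$, Corollary \ref{cor1} gives
\[ \Bigl|\Bigl\{1\leq n\leq X\Bigm| \Bigl(\frac{-n}\ell\Bigr)=1,\ \ell\nmid c(n)\Bigr\}\Bigr|\geq X^\beta\]
for every odd prime $\ell$.
For $\ell=3$ and $\ell=5$ we have $j\equiv1/\Delta$, and so
\[ j\equiv q^{-1}\prod_{n=1}^\infty\frac{1-q^{3n}}{1-q^{27n}}\bmod3\qquad\text{and}\qquad j\equiv q^{-1}\prod_{n=1}^\infty\frac{1-q^{n}}{1-q^{25n}}\bmod5.\]
With the pentagonal number theorem and Lehner's congruence $c(5n)\equiv0\bmod5$ for $n\geq1$ (see \cite{lehner}), it follows that for these two primes $c(n)\equiv0$ for all $n\geq1$ with $\bigl(\frac{-n}\ell\bigr)\neq1$.
\end{example}

\begin{example}
The simplest congruence of the type \eqref{relation} can be checked by hand.
Let $\ell=3$ and $m\equiv1\bmod6$.
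For $L=3$ we have $g_1\equiv\sum_nn\sigma_1(n)q^n\equiv\Delta$, so $g_1(\tau)\,j(3\tau)\equiv\Delta^{-2}$.
The form $(j|T(m,1))\,\Delta^{-2}E_4^5E_6$ has weight 2, and the vanishing of its constant term gives
\[ \sum_{-1\leq i<m/3}c(i)\,\sigma_1(m-3i)\equiv-c(2m)\bmod3.\]
For $m=7$ the left side is $18+8c(0)+7c(1)+c(2)\equiv2$, while $c(14)\equiv1$.
As $L$ grows, the left side of \eqref{relation} becomes shorter and the right side longer.
In the proof of Theorem \ref{theo1} we took $L$ just large enough to rule out most of the cancellation on the left.
\end{example}

\begin{example}
Let $p_r(n)$ be the number of partitions of $n$ into parts of $r$ colors.
For $t\in\N$ the function
\[ \eta(\tau)^{-2t}=\sum_{n\geq0}p_{2t}(n)\,q^{(12n-t)/12}\]
has weight $-t$ on $\Gamma(12)$ and transforms with a character of $\SL_2(\Z)$.
As $|\SL_2(\Z/12\Z)|=2^7\cdot3^2$, Theorem \ref{theo2} applies to all $\ell\geq5$ and gives
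\[ |\{0\leq n\leq X\mid \ell\nmid p_{2t}(n)\}|\geq X^\beta.\]
For $t=1$ and $\ell=5$, Jacobi's formula for $\eta^3$ shows that $5\mid p_2(n)$ unless $n\equiv0,1\bmod5$.
These two classes are exactly the ones singled out in Corollary \ref{cor1}.
\end{example}

\begin{example}
Let $p$ be a prime for which the Fricke group $\Gamma_0(p)^+$ has genus zero, and let $f=q^{-1}+\sum_{n\geq1}c_p(n)q^n$ be its Hauptmodul.
The translates $f|\gamma$ are $f(\tau)$ and the functions $f((\tau+b)/p)$ with $b\bmod p$, so they have the same coefficients as $f$, up to roots of unity and a rescaling of the index.
Taking $N=p$ we find that
\[ |\{1\leq n\leq X\mid \ell\nmid c_p(n)\}|\geq X^\beta\]
for every prime $\ell\nmid p(p^2-1)$.
\end{example}

\end{document}
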